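\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{block}[thm]{}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\X}{\widetilde X}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mindeg}{mindeg}

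\title[Newton nondegenerate links and the multiplicity]
{Maximal geometric genus on Newton nondegenerate links and Zariski's
multiplicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,0)\subset(\C^3,0)$ be an isolated Newton nondegenerate singularity
whose link is a rational homology sphere. N\'emethi and Sigur\dh sson proved
that its geometric genus is maximal among all normal surface singularities
with this link. We prove a converse: apart from one explicit family of
exceptions, every normal surface singularity which attains the maximum is a
hypersurface, with the same multiplicity as $(X,0)$. As a consequence,
Zariski's multiplicity conjecture holds for two isolated singularities in
$\C^3$ as soon as one of them is Newton nondegenerate with rational homology
sphere link.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

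\begin{block}
A basic problem on normal surface singularities, going back to Artin and
Laufer, is to decide how much of the analytic structure can be read from the
link. Suppose that the link is a rational homology sphere. Then the minimal
path lattice cohomology is a topological upper bound for the geometric genus
$p_g$. N\'emethi and Sigur\dh sson showed that Newton nondegenerate
hypersurfaces attain this bound \cite{NS1}, and later extended this to
Gorenstein Weil divisors in toric threefolds \cite{NS2}. They point to the
identification of the analytic structures which maximize $p_g$ as a harder
problem \cite[\S10]{NS2}. It is understood for special graphs. For instance,
on numerically Gorenstein elliptic graphs the maximal structures are the
Gorenstein ones \cite{Nem}.

We study this problem for the link of an arbitrary Newton nondegenerate
hypersurface, assuming only that the link is a rational homology sphere. It
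turns out that the single number $p_g$ forces an abstract normal germ to embed
in $\C^3$, and determines its multiplicity.
\end{block}

\begin{block}
This has an application to Zariski's question whether the embedded topological
type of a hypersurface determines its multiplicity \cite{Zar}. The answer is
positive in $\mu$-constant families \cite{FP}. A counterexample in $\C^4$ was
recently announced \cite{OAI}, and the case of $\C^3$ is open. There the
answer is positive, for example, if one of the two germs is a double point
\cite{Nav} or is weighted homogeneous \cite{Yau}. See \cite{MN,Sam} for
certain suspensions and related germs.

The closest earlier result is due to Braun and N\'emethi \cite{BN}. They
recover the Newton diagram, up to a natural equivalence, from a rational
homology sphere link. This settles the question when \emph{both} germs are
Newton nondegenerate with such a link. However, nondegeneracy can be lost even
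in an equisingular family \cite{Alt}, so their theorem does not apply to all
germs of the given topological type. Here we remove the assumption on the
second germ.
\end{block}

\begin{block}
The paper is organized as follows. In Section \ref{s:diag} we recall Oka's
resolution and select a central face of the diagram. In Section \ref{s:an} we
attach leading forms of monomials to any analytic structure on the resolution
graph. In Section \ref{s:seq} we construct computation sequences from rescaled
and translated Newton polyhedra. They are variants of the diagonal sequence of
\cite{NS1,NS2}. It is known that maximality of $p_g$ makes sections lift along
an optimal sequence, see \cite{NS2,AN}. Using many different sequences, we
obtain many functions with prescribed leading forms.

In Section \ref{s:gr} we combine these functions with a residue argument and
compute the graded ring of the central node. Deriving equations from the
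existence of functions is in the spirit of the End Curve Theorem \cite{NW},
although end curve functions are not available here. In Section \ref{s:mult}
we follow an arm of the diagram, changing coordinates at each face, and find
the multiplicity. Section \ref{s:ex} contains examples.

The main results are the following.
\end{block}

\begin{thm} \label{thm:main}
Let $(X,0)=\{f=0\}\subset(\C^3,0)$ be an isolated Newton nondegenerate
singularity whose link is a rational homology sphere. Let $(X',0)$ be any
normal surface singularity with the same oriented link, and assume that
$p_g(X',0)=p_g(X,0)$. Then $(X',0)$ is Gorenstein, and one of the following
holds.
\begin{enumerate}
\item
$(X',0)$ is a hypersurface singularity and $\mult(X',0)=\mult(X,0)$.
\item
The Newton diagram of $f$ is that of $x^{2a_1}+y^{2a_2}+z^{2a_3}$, with
$a_1,a_2,a_3\geq2$ pairwise coprime, and $(X',0)$ is not a hypersurface.
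\end{enumerate}
\end{thm}

\begin{cor} \label{cor:zar}
Let $f$ be as in Theorem \ref{thm:main}, and let $g\in\C\{x,y,z\}$ be any germ
with an isolated singularity. If $f$ and $g$ have homeomorphic links and equal
Milnor numbers, then they have equal multiplicities. In particular, this holds
if $f$ and $g$ have the same embedded topological type.
\end{cor}

Case (ii) does occur, see Example \ref{ex:ci}. We do not know whether the
equality of the geometric genera is automatic when $X'$ is a hypersurface.

\section{Newton diagrams and their graphs} \label{s:diag}

In this section we fix notation and collect the combinatorial facts which we
need.

\begin{block}
Let $e_x,e_y,e_z$ be the standard basis of the lattice $\Z^3$ of exponents,
let $\ell_x,\ell_y,\ell_z$ be the dual basis, and set $\one=(1,1,1)$. We add
to $f$ high powers of the variables with generic coefficients. This preserves
the analytic type and nondegeneracy, and allows us to assume that the Newton
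polyhedron $\Gamma_+$ meets the three axes. Let $\Gamma$ be the Newton
diagram. A \emph{face} will mean a two dimensional face of $\Gamma$. An edge
of $\Gamma$ is \emph{inner} if it does not lie in a coordinate plane.

The assumption on the link means that \emph{no lattice point of $\Gamma$ has
three positive coordinates}, see \cite{BN} or \cite[\S6]{NS2}. In particular,
inner edges are primitive, and faces have no interior lattice points.
\end{block}

\begin{block} \label{b:oka}
{\bf Oka's resolution} (\cite{Oka}, \cite[\S\S6,\,8]{NS2}).
A canonical subdivision of the dual fan gives a good resolution $\X\to X$,
with exceptional curve $E=\sum_vE_v$. Its graph $G$ is a tree, and each $E_v$
is rational. Each vertex $v$ carries a primitive positive linear form
$\ell_v$. We set
\[
  m_v=\min_{\Gamma}\ell_v,\qquad m=\sum_vm_vE_v,\qquad
  \wt(p)=\sum_v\ell_v(p)E_v\quad(p\in\R^3).
\]

The \emph{nodes} $n$ of $G$ correspond to the faces $F_n$. An inner edge gives
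a bamboo joining two nodes. An edge of $F_n$ of lattice length $t$ in the
plane $x=0$ gives $t$ equal bamboos attached to $n$, called \emph{legs}. The
last vertex of such a leg has an additional, virtual, neighbour with linear
form $\ell_x$ and $m=0$. The same holds for $y$ and $z$. Along a bamboo,
$\ell_v$ is a positive combination of the two forms at its ends, and $m_v$ is
the same combination of the two values of $m$. Counting virtual neighbours,
\begin{equation} \label{eq:bal}
  E_v^2\,\ell_v+\sum_{v'\sim v}\ell_{v'}=0.
\end{equation}
For a neighbour $v$ of a node $n$, the form $\ell_v$ restricts to the
primitive inner normal of the corresponding edge of $F_n$.

The curve $E_n$ is cut out by the face polynomial $f_n$ in a smooth complete
toric surface $D_n$, and is transverse to the orbits. The exceptional part of
the divisor of a monomial with exponent $p$ is $\wt(p)$. The strict transform
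of $\{x=0\}$ meets $E$ exactly at the ends of the legs belonging to the plane
$x=0$. The form $dx\wedge dy/f_z$ has divisor $-Z_K$, where
\begin{equation} \label{eq:ZK}
  Z_K=m+E-\wt(\one).
\end{equation}
\end{block}

We use the following variant of the arms of \cite{BN}.

\begin{definition} \label{def:arm}
Suppose that the face $F_n$ has an inner edge $[A,B]$ with
\begin{equation} \label{eq:AB}
  A=(a,0,c),\qquad B=(0,b,c'),\qquad a,b>0,
\end{equation}
and that $F_n$ is not contained in the cone spanned by $A,B,e_z$. Then the
part of $\Gamma$ in this cone is the \emph{$z$-arm} of $F_n$. We use the same
name for the corresponding component of $G\setminus\{n\}$, and for the union
of its curves. The $x$-arm and the $y$-arm are defined by symmetry.

A face is \emph{central} if it meets all three coordinate planes. We say that
$x$ \emph{dominates} in a face if the face contains a point $q$ with
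$q_x>q_y,q_z$.
\end{definition}

For a $z$-arm we write $\sigma=b\ell_x+a\ell_y$. The condition on $F_n$ says
that $\sigma\geq ab$ on $F_n$. If $v$ is the neighbour of $n$ in the arm, then
\begin{equation} \label{eq:sigma}
  \ell_v=\alpha\ell_n+\beta\sigma,\qquad m_v=\alpha m_n+\beta ab,
  \qquad \alpha,\beta>0.
\end{equation}
A $z$-arm has edges in both of the planes $x=0$ and $y=0$, and none in $z=0$.

\begin{lemma} \label{lem:arms}
\begin{enumerate}
\item
A face which meets the planes $x=0$ and $y=0$ either meets the $z$-axis or has
a $z$-arm.
\item
Every inner edge of a central face cuts off an arm of that face.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Project the face to the $(x,y)$-plane. If the image misses the origin,
then the part of its boundary facing the origin runs from a point $(a,0)$ to a
point $(0,b)$. An intermediate vertex would lie strictly below the segment
joining them. On the plane of the face, $z$ decreases with $x$ and $y$, so all
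three coordinates of this vertex would be positive. Hence there is no
intermediate vertex.

(ii) Up to a permutation of the coordinates, an inner edge has the form
\eqref{eq:AB}. If $c,c'>0$, then the part of $\Gamma$ in the cone spanned by
$A,B,e_z$ misses $z=0$, so it contains no central face. If $c=0$, then the two
sides of the edge lie in the cones spanned by $A,B,e_z$ and by $A,B,e_y$, and
either is an arm. The case $c'=0$ is symmetric.
\end{proof}

\begin{lemma} \label{lem:root}
After a permutation of the coordinates, there is a central face $F_r$ in which
both $x$ and $y$ dominate, and for which one of the following holds.
\begin{enumerate}
\item
The variable $z$ dominates in $F_r$ as well.
\item
The face $F_r$ has a $z$-arm, with edge \eqref{eq:AB}, and
$\ell_r(I,J,1)<m_r$ for all integers $I,J\geq1$ with $I/a+J/b\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a face meeting the ray $\R_{>0}\one$. The intersection point is not
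a vertex, so $F$ contains a half disc around it. Therefore at least two
variables dominate in $F$.

If $F$ is central, take $F_r=F$ and call these variables $x$ and $y$. If $z$
does not dominate, then $F_r$ has a $z$-arm by Lemma \ref{lem:arms}. The
vector
\[
  \one=A/a+B/b+(1-c/a-c'/b)\,e_z
\]
is not in the interior of the cone of this arm. Hence $c/a+c'/b\geq1$.

If $F$ is not central, we may assume that it misses $z=0$. Follow a shortest
chain of adjacent faces from $F$ to a face $F_r$ which meets $z=0$. The last
edge crossed has the form \eqref{eq:AB} with $c,c'\geq1$. Thus $F_r$ is
central, and $F$ lies in its $z$-arm. This gives $c/a+c'/b\leq1$, so $c<a$ and
$c'<b$. The points $A$ and $B$ show that $x$ and $y$ dominate in $F_r$.

It remains to check the inequality in (ii). Set $w_z=\ell_r(e_z)<m_r$. Then
\[
  m_r-\ell_r(I,J,0)=(1-I/a-J/b)\,m_r+(Ic/a+Jc'/b)\,w_z.
\]
This is at least $w_z$, both when $c/a+c'/b\geq1$ and when $c,c'\geq1$.
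Equality would force $I/a+J/b=1$ and $(I,J,1)\in[A,B]$, which is excluded.
\end{proof}

\section{Analytic structures on the graph} \label{s:an}

In this section $(X',0)$ is any normal surface singularity with the same
oriented link as $(X,0)$. We write $\O'=\O_{X',0}$.

\begin{block} \label{b:res}
By \cite{Neu}, the minimal good resolution graphs of $X$ and $X'$ agree. After
blowing up, we obtain a resolution $\X'\to X'$ with graph $G$. We denote its
exceptional curves again by $E_v$, and the order along $E_v$ by $\ord_v$.

Let $n$ be a node, and write $P_v=E_n\cap E_v$ for its neighbours $v$. A
meromorphic function $g$ with $\ord_ng=j$ has a \emph{leading form}
$\ini_ng$, a rational section of $\O_{E_n}(-jE_n)$. We also regard it as a
homogeneous function of degree $j$ on the normal bundle of $E_n$.
\end{block}

\begin{lemma} \label{lem:max}
Let $\B$ be a component of $G\setminus\{n\}$, containing the neighbour $v_0$
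of $n$. Define $\alpha_v>0$ by requiring that
$E_n+\sum_{v\in\B}\alpha_vE_v$ be orthogonal to the curves of $\B$. Let
$g\neq0$ be meromorphic near these curves, with no poles off $E$, and let
$j=\ord_ng$. Then
\[
  \ord_vg\geq\alpha_vj\quad(v\in\B),\qquad
  \ord_{P_{v_0}}\ini_ng\geq\alpha_{v_0}j.
\]
If $g$ has no zeros off $E$ near these curves, then all of these are
equalities. Otherwise all of them are strict.
\end{lemma}

\begin{proof}
The cycle $\sum_{v\in\B}(\ord_vg-\alpha_vj)E_v$ has nonpositive intersection
with each curve of $\B$. All the intersection numbers vanish exactly when $g$
has no zeros off $E$. Since $\B$ is connected and negative definite, the cycle
is zero in that case, and has positive coefficients otherwise. Finally,
$\ord_{P_{v_0}}\ini_ng\geq\ord_{v_0}g$, with equality if there are no zeros
off $E$.
\end{proof}

Applying the lemma to the functions $x,y,z$ on $\X$, we find
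\begin{equation} \label{eq:cone}
  \ell_v=\alpha_v\ell_n+\beta_v\ell_x+\gamma_v\ell_y,\qquad
  \beta_v,\gamma_v>0,
\end{equation}
on the $z$-arm of $F_n$. On a leg of $n$ belonging to the plane $x=0$, we have
$\ell_v=\alpha_v\ell_n+\beta_v\ell_x$ with $\beta_v>0$.

\begin{block}
By \eqref{eq:bal}, for every $p\in\Z^3$ there is a rational section $s_n^p$ of
$\O_{E_n}(-\ell_n(p)E_n)$ with divisor $\sum_v\ell_v(p)P_v$. It is unique up
to a constant, and we choose the constants so that $s_n^{p+q}=s_n^ps_n^q$. On
$\X$, these sections are the leading forms of the monomials.

We call $\X'$ \emph{special} if $\Gamma$ is the triangle with vertices
$2a_1e_x$, $2a_2e_y$, $2a_3e_z$, with the $a_i$ pairwise coprime, and the
sections $s_n^{a_1e_x}$, $s_n^{a_2e_y}$, $s_n^{a_3e_z}$ are linearly
dependent. Each edge of this triangle gives two legs, and the condition says
that the three pairs of points $P_v$ belong to one pencil on $E_n$. If some
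$a_i=1$, then the corresponding legs are $(-1)$-curves, and we are free to
choose their positions. We choose them so that $\X'$ is not special.
\end{block}

\begin{lemma} \label{lem:face}
Assume that $\X'$ is not special. Then
$(s_n^{e_x},s_n^{e_y},s_n^{e_z})$ identifies the punctured normal bundle over
$E_n\setminus\{P_v\}_v$ with a surface $\{f'_n=0\}\subset(\C^*)^3$. Here
$f'_n$ has Newton polygon $F_n$, and is nondegenerate on $F_n$ and on its
edges.
\end{lemma}

\begin{proof}
Since $\ell_n$ is primitive, it is enough to consider the map from
$E_n\setminus\{P_v\}_v$ to the torus with character lattice $\ker\ell_n$. A
lattice polygon without interior lattice points is equivalent either to the
convex hull of $(0,0)$, $(t,0)$, $(0,1)$, $(t',1)$, with $t\geq t'\geq0$, or
to twice a unimodular triangle \cite[\S11]{NS2}.

In the first case, let $\xi,\eta$ be the functions on $E_n$ given by the two
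basis vectors. Then $\xi$ has one simple zero and one simple pole, at the
points $P_v$ of the two lateral edges. So it is a coordinate on $E_n$.
Moreover $\eta=U(\xi)/V(\xi)$, where $U$ and $V$ are coprime polynomials of
degrees $t$ and $t'$, with simple nonzero roots. Up to a monomial,
$f'_n=\eta V(\xi)-U(\xi)$.

In the second case no edge is primitive, so all three edges lie in coordinate
planes. Hence $\Gamma$ is the triangle considered above. The three independent
sections embed $E_n$ as a conic which meets the coordinate lines in six
distinct points.
\end{proof}

\section{Tight computation sequences} \label{s:seq}

In this section we transfer functions from $X$ to $X'$. For an integral cycle
$l$, not necessarily effective, $H^0(\X',\O(-l))$ is an ideal of $\O'$ by
normality. Let $h'(l)$ be its codimension, and let $h(l)$ be the corresponding
number for $X$. We write $p_g$ and $p_g'$ for the two geometric genera.

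\begin{definition}
An infinite sequence of integral cycles $l_{i+1}=l_i+E_{v(i)}$, $i\geq0$, is
\emph{tight} if all coefficients tend to infinity, if $(l_i,E_{v(i)})\leq1$
for large $i$, and if \emph{on $\X$} all the restriction maps
\begin{equation} \label{eq:restr}
  H^0(\O(-l_i))\to H^0(\O_{E_{v(i)}}(-l_i))
\end{equation}
are surjective.
\end{definition}

\begin{lemma} \label{lem:compare}
For a tight sequence we have $h'(l_0)-h(l_0)\geq p_g'-p_g$. Equality holds if
and only if all the maps \eqref{eq:restr} are surjective on $\X'$.
\end{lemma}

\begin{proof}
The rank of \eqref{eq:restr} is the increment of $h$, respectively $h'$, while
the dimension of its target depends only on $G$. So $h'(l_i)-h(l_i)$ is
nonincreasing, and it is constant exactly when all the maps are surjective on
$\X'$. For large $i$ we have $H^1(\O_{E_{v(i)}}(-l_i))=0$. By the theorem on
formal functions, $H^1(\O(-l_i))=0$ for large $i$, on both surfaces. Then
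$h(l_i)=\chi(\O_{l_i})+p_g$ and $h'(l_i)=\chi(\O_{l_i})+p_g'$, and
$\chi(\O_{l_i})$ depends only on $G$.
\end{proof}

\begin{prop} \label{prop:tight}
\begin{enumerate}
\item
Let $u\in(0,1)^3$ be a general rational point. The cycles
\[
  l(\rho)=\lceil\rho m-\wt(u)\rceil,\qquad\rho\geq0,
\]
belong to a tight sequence starting at $l(0)\leq0$. If $p\in\Z^3$ and
$p+u\in\rho F_n$, then $l(\rho)<l(\rho)+E_n$ is one of its steps.
\item
Let $F_r$ be central and let $j\geq1$. There is a tight sequence with
$H^0(\O(-l_0))=\{g:\ord_rg\geq j\}$, both on $\X$ and on $\X'$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $\lambda=\rho m-\wt(u)$ and $l=\lceil\lambda\rceil$. The coefficient
$l_v$ jumps when $\lambda_v$ passes an integer. We choose $u$ outside finitely
many planes, so that at such a moment $\lambda_{v'}\notin\Z$ whenever
$\ell_{v'}\neq\ell_v$. Equal forms occur only on parallel legs, and we raise
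those coefficients one at a time.

Suppose that $v$ lies on a bamboo and $\lambda_v\in\Z$. The values of
$\lambda$ at its two neighbours add up to $-E_v^2\lambda_v$, and neither is an
integer. At a virtual neighbour the value lies in $(-1,0)$, so its ceiling is
$0$. Therefore $\O_{E_v}(-l)$ has degree $-1$, and there is nothing to lift.

Suppose that $n$ is a node and $\lambda_n\in\Z$. The polygon $\Pi=\rho F_n-u$
lies in the lattice plane $\ell_n=l_n$. After the choice of a lattice point of
this plane as origin, it defines a nef toric $\Q$-divisor $D_\Pi$ on $D_n$,
and $\O(\lfloor D_\Pi\rfloor)|_{E_n}=\O_{E_n}(-l)$. The curve $E_n$ is
linearly equivalent to a big and nef toric divisor $D$, and
$D_\Pi-D\sim_\Q(\rho-1)D$. So either $D_\Pi-D$ is nef, or its negative is big
and nef. In both cases
\[
  H^1(D_n,\O(\lfloor D_\Pi\rfloor-E_n))=0,
\]
by the vanishing theorems of Demazure and Batyrev--Borisov for $\Q$-divisors
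\cite[Theorem 9.3.5]{CLS}. Hence $H^0(\O_{E_n}(-l))$ is spanned by the
monomials with exponents $p\in\Pi\cap\Z^3$. The coordinates of such a $p$ are
greater than $-1$, hence nonnegative. Also $\wt(p)\geq\lambda$, hence
$\wt(p)\geq l$. This proves surjectivity. Finally, the degree of
$\O_{E_n}(-l)$ tends to infinity with $\rho$.

(ii) Write $d=m_r$ and $w_z=\ell_r(e_z)$. Choose general rational $u$ and
$\rho_*$ such that $\theta=\rho_*d-\ell_r(u)$ lies in $(j-1,j)$. On $r$ and on
its legs, put $\lambda=\rho_*m-\wt(u)$. On the $z$-arm, if there is one, put
\begin{equation} \label{eq:hybrid}
  \lambda=\rho m+\kappa\wt(e_z)-\wt(u),\qquad
  \kappa=(\rho_*-\rho)d/w_z,\qquad 0\leq\rho\leq\rho_*.
\end{equation}
At $r$, this formula gives $\theta$ for all $\rho$. Define $\lambda$ in the
same way on the other arms, each with its own parameter $\rho$. By Lemma
\ref{lem:arms}, this covers all of $G$. By \eqref{eq:cone}, on the $z$-arm we
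have
\[
  \lambda_v=\alpha_v\theta+\rho(m_v-\alpha_vd)-\beta_vu_x-\gamma_vu_y,
  \qquad m_v>\alpha_vd.
\]

Start with all parameters equal to $0$. Then $\lambda_v\leq\alpha_vj$ for all
$v\neq r$, so $l_0=\lceil\lambda\rceil$ has the required sections by Lemma
\ref{lem:max}. Now increase the parameters to $\rho_*$, one arm at a time. We
arrive at $l(\rho_*)$, and continue as in (i).

The steps on the $z$-arm are treated as in (i), since $e_z$ does not affect
the values at the virtual neighbours $\ell_x$ and $\ell_y$. At a node $n$, the
sections are spanned by the lattice points $p=\rho q+\kappa e_z-u$ with
$q\in F_n$. These are nonnegative, and satisfy $\ell_v(p)\geq\lambda_v$ on the
$z$-arm. Outside this arm we have $\lambda_v\leq\rho_*m_v-\ell_v(u)$. Since
$\ell_v(q)\geq m_v$, it remains to show that $\ell_v(de_z/w_z)\geq m_v$ there.

For such a vertex, $\ell_v=\alpha\ell_r+\beta\ell_i+\gamma\ell_z$, with
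$i\in\{x,y\}$ and $\alpha,\beta,\gamma\geq0$. The central face $F_r$ contains
a point $q'$ with $\ell_i(q')=0$, and $q'_z\leq d/w_z$. Hence
\[
  m_v\leq\ell_v(q')\leq\alpha d+\gamma d/w_z=\ell_v(de_z/w_z).\qedhere
\]
\end{proof}

Part (i) and Lemma \ref{lem:compare} recover the inequality $p_g'\leq p_g$ of
\cite{NS1}. If $p_g=0$, then $X$ is a rational double point and $X'\cong X$.
\emph{From now on we assume that $p_g'=p_g>0$.} Then all the restriction maps
of the sequences in (i) are surjective on $\X'$.

\begin{cor} \label{cor:lift}
The following hold, also after any permutation of the coordinates.
\begin{enumerate}
\item
If $x$ dominates in $F_n$, then $s_n^{e_x}=\ini_ng$ for some $g\in\O'$.
\item
Let $F_n$ and $F_{n'}$ share an edge with endpoint $A=(a,0,c)$, where $a>0$.
Then there are $p=(1,0,k)$, $k\geq0$, and $g\in\O'$ with $\ini_ng=s_n^p$, such
that $g$ has divisor $\wt(p)$ near the bamboo joining $n$ and $n'$.
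\end{enumerate}
\end{cor}

\begin{proof}
Let $q$ be a general rational interior point of the cone over $F_n$, say
$q\in\rho F_n$. Write $q=p+u$ with $p\in\Z^3$ and $u\in(0,1)^3$. Then $s_n^p$
is a regular section of $\O_{E_n}(-l(\rho))$, so it lifts to a section $g$ of
$\O(-l(\rho))$ on $\X'$. In (i), we can choose $q$ with $q_y,q_z<1<q_x<2$, so
that $p=e_x$.

In (ii), choose $q$ close to $A/a$, with $q_x>1$. Let $v$ be $n$, $n'$, or a
vertex between them. Then $0\leq\ell_v(q)-\rho m_v<1$, and therefore
$l(\rho)_v=\ell_v(p)$. Thus $\O(-l(\rho))$ has degree zero on the curves of
the bamboo. Its section $g$ is nonzero at the point where the bamboo meets
$E_n$, so it vanishes nowhere on the bamboo.
\end{proof}

\begin{prop} \label{prop:gor}
There is a $2$-form $\omega$ on $\X'$ with divisor $-Z_K$. In particular,
$(X',0)$ is Gorenstein.
\end{prop}

\begin{proof}
The line bundle $\Lb=\Omega^2_{\X'}(Z_K)$ has degree zero on each $E_v$. As in
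Lemma \ref{lem:max}, a nonzero section of $\Lb$ over $\X'\setminus E$ extends
holomorphically, and it vanishes either on all of $E$ or nowhere near $E$.

Take $u$ close to $\one$. Then $l(1)=Z_K$ by \eqref{eq:ZK}. By \cite{Lau1},
the holomorphic $2$-forms on a resolution have codimension equal to the
geometric genus among the $2$-forms on the complement of $E$. On $\X$ this
says that $h(l(1))=p_g$. So the dimensions of the targets in
\eqref{eq:restr}, between $l(0)$ and $l(1)$, add up to $p_g$. On $\X'$ it says
that
\[
  \dim H^0(\Lb(-l(0)))/H^0(\Lb(-l(1)))=p_g'=p_g.
\]
Hence the restriction maps in this range are also surjective after twisting by
$\Lb$. Since $p_g>0$, the function $1$ on $\X$ has nonzero image at one of
these steps. At that step, $E_{v(i)}$ has coefficient $0$ in $l_i$. We obtain
a section of $\Lb$ which does not vanish on all of $E$.
\end{proof}

\section{The graded ring of the central node} \label{s:gr}

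In this section we show that $X'$ is a hypersurface if and only if $\X'$ is
not special.

\begin{block}
Fix $r$ as in Lemma \ref{lem:root}, and write $\ell_r=(w_x,w_y,w_z)$ and
$d=m_r$. Let $R'=\bigoplus_jR'_j$ be the graded ring of $\O'$ with respect to
$\ord_r$, that is, the ring of leading forms. Assume first that $\X'$ is not
special. Write $x,y,z$ for $s_r^{e_x},s_r^{e_y},s_r^{e_z}$, and set
\[
  R=\C[x,y,z]/(f'_r),\qquad C=\{f'_r=0\}\subset\C^3.
\]
Since $F_r$ is central, $f'_r$ has no monomial factor, and $R$ is a domain. By
Lemma \ref{lem:face}, the surface $C$ is smooth outside the axes. It contains
the $z$-axis exactly when $F_r$ has a $z$-arm.

The one dimensional $\C^*$-orbits in the normalization of $C$ correspond to
the points of $E_r$. The order of a form $\varphi$ of degree $j$ along the
orbit of $P_v$ is a positive multiple of $\ord_{P_v}\varphi-\alpha_vj$. So, by
Lemma \ref{lem:max}, \emph{the ring $R'$ lies in the normalization of $R$.}

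Let $\bar\omega=dx\wedge dy/(\partial f'_r/\partial z)$. The toric computation
which gives \eqref{eq:ZK} applies to $f'_r$. It shows that $\bar\omega$ has
the same degree and divisor as the leading form of $\omega$ along $E_r$, so
the two agree up to a constant. Explicitly, $\bar\omega$ has degree
$\ell_r(\one)-d$, and order $\ell_v(\one)-m_v-1$ at $P_v$.

A $2$-form of degree zero on the normal bundle can be written as
$dt/t\wedge\eta$, where $t$ is a fibre coordinate and $\eta$ is a $1$-form on
$E_r$. By its residue at a point of $E_r$ we mean the residue of $\eta$.
\end{block}

\begin{lemma} \label{lem:res}
Suppose that $F_r$ has a $z$-arm, attached at $P\in E_r$.
\begin{enumerate}
\item
A homogeneous element $\varphi$ of the normalization of $R$ is regular on $C$
along the punctured $z$-axis if and only if
\[
  \Res_P(\varphi\,x^iy^jz^k\,\bar\omega)=0
\]
for all $i,j\geq0$ and $k\in\Z$ for which this form has degree zero.
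\item
If $z\in R'$, then every element of $R'$ is regular along the punctured
$z$-axis.
\end{enumerate}
The same holds for the other two axes.
\end{lemma}

\begin{proof}
(i) By homogeneity, we can test regularity on the plane curve germ
$\{f'_r(x,y,1)=0\}$ at the origin. By Rosenlicht's duality
\cite[Ch.~IV]{Ser}, $\varphi$ belongs to the local ring of this curve if and
only if, for all $i,j\geq0$, the residues of
$\varphi x^iy^j\,dx/(\partial f'_r/\partial y)$ on the branches add up to
zero. The $w_z$-th roots of unity act on the curve. They permute the branches
transitively, because $P$ is the only point of $E_r$ over the axis. So the sum
vanishes unless the form is invariant. Invariance means that there is a $k$
for which $\varphi x^iy^jz^k\bar\omega$ has degree zero. In that case, the sum
is a nonzero multiple of the residue in the statement.

(ii) Let $z'\in\O'$ have leading form $z$. By Lemma \ref{lem:max}, it has no
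zeros off $E$ near the arm. By Corollary \ref{cor:lift}(ii), there are
$x',y'\in\O'[1/z']$ with leading forms $x,y$. Let $g\in\O'$ and
$\varphi=\ini_rg$. The form $g\,x'^iy'^jz'^k\omega$ is holomorphic off $E$
near the arm, and hence closed. Up to a nonzero constant, the residue in (i)
is the integral of this form over a small torus around the double point $P$ of
$E$. This torus bounds the part of the boundary of a tubular neighbourhood of
the arm which lies away from $E_r$. By Stokes' theorem, the integral is zero.
\end{proof}

\begin{thm} \label{thm:gr}
If $\X'$ is not special, then $R'=R$. Consequently, $(X',0)$ is a hypersurface
$\{f'=0\}\subset(\C^3,0)$ such that the $\ell_r$-initial form of $f'$ is
$f'_r$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:lift}(i), we have $x,y\in R'$. By Lemma \ref{lem:res},
the elements of $R'$ are therefore regular on $C$ outside the $z$-axis. We
claim that $z\in R'$. This is clear in case (i) of Lemma \ref{lem:root}, so
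assume that we are in case (ii).

Let $\varphi\in R'$ be homogeneous of degree at most $w_z$. We check the
criterion of Lemma \ref{lem:res}(i). Let $\Phi=\varphi x^iy^jz^k\bar\omega$
have degree zero, where $i,j\geq0$.

Suppose that $k\geq0$. Then $\varphi x^iy^jz^k$ is regular on $C$ outside the
$z$-axis. So $\Phi$ has no residue at the points of $E_r$ corresponding to
smooth points of $C$. By Lemma \ref{lem:res}(i), it has none at the other
arms. The residue theorem on $E_r$ gives $\Res_P\Phi=0$.

Suppose that $k<0$. Then
\[
  \ell_r(i+1,j+1,1)=d-\deg\varphi-kw_z\geq d.
\]
By Lemma \ref{lem:root}(ii), we get $b(i+1)+a(j+1)>ab$. Using
\eqref{eq:sigma}, we find that the order of $\Phi$ at $P$ is
\[
  (\ord_P\varphi-\alpha\deg\varphi)+\beta\big(b(i+1)+a(j+1)-ab\big)-1>-1.
\]
So $\Phi$ has no pole at $P$.

Thus $\varphi$ is regular on $C\setminus\{0\}$. Since $R$ is Cohen--Macaulay,
$\varphi\in R$. We have shown that $R'_j\subset R_j$ for $j\leq w_z$.

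On the other hand, $f_r$ is irreducible, so the graded ring of $X$ with
respect to $\ord_r$ is $\C[x,y,z]/(f_r)$. It has the same Hilbert function as
$R$. Proposition \ref{prop:tight}(ii) and Lemma \ref{lem:compare} give
\[
  \sum_{j\leq w_z}\dim R'_j\ \geq\ \sum_{j\leq w_z}\dim R_j.
\]
Therefore $R'_j=R_j$ for $j\leq w_z$, which proves the claim.

It follows that $R\subset R'$. By Lemma \ref{lem:res}(ii), all elements of
$R'$ are regular on $C\setminus\{0\}$, so $R'=R$. The $\ord_r$-adic topology
on $\O'$ is the topology of the maximal ideal. Hence lifts of $x,y,z$ generate
the maximal ideal. In these coordinates, the filtration by $\ord_r$ is induced
by the weight filtration of $\C\{x,y,z\}$. So the initial form of the equation
of $X'$ generates the ideal $(f'_r)$.
\end{proof}

\begin{lemma} \label{lem:special}
If $\X'$ is special, then $(X',0)$ is not a hypersurface.
\end{lemma}

\begin{proof}
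Here $r$ is the only node, all $a_i\geq2$, and
$\ell_r=(a_2a_3,a_1a_3,a_1a_2)$. Set $N=a_1a_2a_3=d/2$. There are no arms, so
the cycles $l_0$ of Proposition \ref{prop:tight}(ii) lie on a sequence as in
part (i). Hence $R'$ has the Hilbert function of $\C[x,y,z]/(f_r)$. By
Corollary \ref{cor:lift}(i), we have $x,y,z\in R'$.

The monomials of weight less than $N$ have distinct weights, so they form a
basis of $\bigoplus_{j<N}R'_j$. The monomials of weight $N$ are $x^{a_1}$,
$y^{a_2}$ and $z^{a_3}$. They span only a plane in the three dimensional space
$R'_N$. Consider the algebra $\O'/\{\ord_r>N\}$, whose dimension is the number
of monomials of weight at most $N$. The square of its maximal ideal is spanned
by those monomials in the lifts of $x,y,z$ which have degree at least two and
weight at most $N$. These satisfy a linear relation. So the embedding
dimension is at least four.
\end{proof}

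\section{The multiplicity} \label{s:mult}

In this section $X'=\{f'=0\}$ is as in Theorem \ref{thm:gr}, and $x,y,z$
denote its coordinate functions. The multiplicity of $f$ need not be attained
on the face $F_r$, and $f'$ may have terms below the other faces of $\Gamma$.
We therefore pass along an arm, adapting the coordinates to each face.

\begin{block}
We no longer need the labelling of Lemma \ref{lem:root}, and we permute the
coordinates so that $w_z\geq w_x,w_y$. If $F_n$ has a $z$-arm, let $n^+$ be
the first node of this arm. By Lemma \ref{lem:arms}(i), the chain of nodes
$r,r^+,r^{++},\ldots$ ends at a face which meets the $z$-axis.

For $n$ in this chain, introduce variables $\tilde x,\tilde y,t$ by
\[
  x=\tilde x\,t^{\ell_n(e_x)},\qquad y=\tilde y\,t^{\ell_n(e_y)},\qquad
  z=t^{\ell_n(e_z)}.
\]
Let $\Sr_n$ be the ring of those series in the monomials $x^iy^jz^k$, with
$i,j\geq0$ and $k\in\Z$, which belong to $\C\{\tilde x,\tilde y,t\}[1/t]$. It
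is the ring of invariants under the $\ell_n(e_z)$-th roots of unity. By
\eqref{eq:cone}, we have $\Sr_n\subset\Sr_{n^+}$. For $g\in\Sr_n$, let
$\mindeg g$ be the infimum of $i+j+k$ over its monomials.
\end{block}

\begin{prop} \label{prop:chart}
For each $n$ in the chain, there are $x_n,y_n\in\O'[1/z]$ and $g_n\in\Sr_n$,
with $(x_r,y_r,g_r)=(x,y,f')$, which have the following properties.
\begin{enumerate}
\item
Up to constants, the leading forms of $x_n,y_n,z$ along $E_n$ are
$s_n^{e_x},s_n^{e_y},s_n^{e_z}$. The $\ell_n$-initial form of $g_n$ is a
polynomial with Newton polygon $F_n$.
\item
If $F_n$ has a $z$-arm, then $g_n(x_n,y_n,z)=0$ near this arm, and every
element of $\O'[1/z]$ equals $\varphi(x_n,y_n,z)$ there for some
$\varphi\in\Sr_n$.
\item
If $F_n$ has a $z$-arm and $\ell_n(e_z)\geq\ell_n(e_x),\ell_n(e_y)$, then
$\mindeg g_{n^+}=\mindeg g_n$.
\end{enumerate}
\end{prop}

\begin{proof}
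By Lemma \ref{lem:max}, the function $z$ has divisor $\wt(e_z)$ near the
$z$-arm of $F_r$. This gives its leading forms. Given (i), the same lemma
shows that the multivalued functions $\tilde x,\tilde y,t$ formed from
$x_n,y_n,z$ vanish on the $z$-arm of $F_n$. So the series in (ii) can be
evaluated near this arm.

Statements (i) and (ii) hold for $n=r$. Assume them for a node $n$ which has a
$z$-arm. Let $[A,B]$ be its edge, as in \eqref{eq:AB}, and let $P\in E_n$ be
the point where it is attached. We construct the data for $n^+$.

\emph{The new coordinates.}
Apply Corollary \ref{cor:lift}(ii) to the face $F_{n^+}$ and its vertices $A$
and $B$, and divide the resulting functions by powers of $z$. We obtain
$x_{n^+},y_{n^+}\in\O'[1/z]$ with the required leading forms along $E_{n^+}$.
Moreover, the pair $(\ord_n,\ \ord_P\circ\ini_n)$ takes the same value on
$x_{n^+}$ as on $x_n$, and the same value on $y_{n^+}$ as on $y_n$. By (ii),
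we can write
\[
  x_{n^+}=\varphi(x_n,y_n,z),\qquad y_{n^+}=\psi(x_n,y_n,z),\qquad
  \varphi,\psi\in\Sr_n.
\]

Order the monomials lexicographically by $(\ell_n,\sigma)$. By
\eqref{eq:sigma}, this corresponds to the order given by the above pair. The
series $g_n/t^{m_n}$ is regular of order $b$ in $\tilde y$. By Weierstrass
division, which preserves invariance by uniqueness, we may assume that
$\varphi$ has degree less than $b$ in $y$. Since $A-B$ is primitive, distinct
monomials of this kind have distinct values of $(\ell_n,\sigma)$. So there is
no cancellation, and the lowest term of $\varphi$ is a nonzero multiple of
$x$. Dividing with respect to $\tilde x$ instead, we may assume that the
lowest term of $\psi$ is a nonzero multiple of $y$.

It follows that
$(\varphi/t^{\ell_n(e_x)},\ \psi/t^{\ell_n(e_y)},\ t)$ is an equivariant
change of the local coordinates $(\tilde x,\tilde y,t)$. Thus
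$x\mapsto\varphi$, $y\mapsto\psi$, $z\mapsto z$ defines an automorphism
$\Theta$ of $\Sr_n$. It preserves lowest terms, up to a rescaling of the
variables. Set $g_{n^+}=\Theta^{-1}(g_n)$. Then (ii) holds for $n^+$. Also,
$g_{n^+}$ has $\ell_n$-order $m_n$, and its support contains $A$ and $B$.

\emph{The new initial form.}
We have $g_{n^+}(x_{n^+},y_{n^+},z)=0$ near $E_{n^+}$. Normalize the sections
$s_{n^+}^p$ using the leading forms of $x_{n^+},y_{n^+},z$. By Lemma
\ref{lem:face}, the $\ell_{n^+}$-initial form of $g_{n^+}$ equals $f'_{n^+}Q$
for some Laurent polynomial $Q$. The minima of $\ell_x,\ell_y,\ell_n$ on
$F_{n^+}$ are $0,0,m_n$. Hence these three forms are nonnegative on the
support of $Q$. Since $A$ lies in the support of $g_{n^+}$, the form
$\ell_{n^+}$ is nonpositive on the support of $Q$. By \eqref{eq:cone}, $Q$ is
a constant. This proves (i) for $n^+$.

\emph{The degree.}
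Under the assumption of (iii), we have
$\ell_n(i,j,k)\leq(i+j+k)\,\ell_n(e_z)$ for $i,j\geq0$. Every monomial of
$\Theta^{\pm1}(x)$ and of $\Theta^{\pm1}(y)$ has positive $\ell_n$-weight, and
so has degree at least one. Therefore neither $\Theta$ nor $\Theta^{-1}$
lowers $\mindeg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:gor}, $X'$ is Gorenstein. If $\X'$ is special, then
we are in case (ii), by Lemma \ref{lem:special}. Otherwise $X'=\{f'=0\}$ by
Theorem \ref{thm:gr}, and it remains to compare the multiplicities.

Suppose first that $\ell_n(e_z)\geq\ell_n(e_x),\ell_n(e_y)$ for every $n$ in
the chain. Let $n$ be the last node, and let $(0,0,N)$ be the vertex of $F_n$
on the $z$-axis. Both $f$ and $g_n$ have $\ell_n$-order $N\ell_n(e_z)$, and
both contain the monomial $z^N$. Hence $\mindeg f=N=\mindeg g_n$, and
$\mindeg g_n=\mindeg f'$ by Proposition \ref{prop:chart}(iii).

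Otherwise, let $n^+$ be the first node at which the inequality fails. The
segment from $\ell_n$ to $\ell_{n^+}$ contains a form $\ell$ with, say,
$\ell(e_z)=\ell(e_x)\geq\ell(e_y)$. Both $f$ and $g_{n^+}$ have $\ell_n$-order
$m_n$ and $\ell_{n^+}$-order $m_{n^+}$, and both supports contain $A=(a,0,c)$.
Every exponent $(i,j,k)$ in either support therefore satisfies
\[
  (i+j+k)\,\ell(e_z)\geq\ell(i,j,k)\geq\ell(A)=(a+c)\,\ell(e_z).
\]
Hence $\mindeg f=a+c=\mindeg g_{n^+}=\mindeg f'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zar}]
If the homeomorphism of the links reverses orientation, then the links are
lens spaces \cite{Neu}. In this case both germs are of type $A_k$, and have
multiplicity two. Otherwise both germs have a resolution with graph $G$.
Laufer's formula $\mu=12p_g+Z_K^2+\#\{E_v\}$ \cite{Lau2} shows that their
geometric genera agree. Since $\{g=0\}$ is a hypersurface, case (i) of Theorem
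\ref{thm:main} applies. Finally, the embedded topological type determines both
the link \cite{Sae} and the Milnor number \cite{Le}.
\end{proof}

\section{Examples} \label{s:ex}

\begin{example} \label{ex:ci}
Consider the hypersurface $x^4+y^6+z^{10}=0$ and the complete intersection
\[
  x^2+y^3+z^5=0,\qquad w^2=x^4+y^6+z^{10}.
\]
Both are isolated singularities, homogeneous for the weights $(15,10,6,30)$ of
$(x,y,z,w)$. Each is obtained from the cone over a smooth conic by extracting
roots of orders $2$, $3$ and $5$ of three linear forms, whose zeros are six
distinct points. So they have the same Seifert link. They also have the same
Hilbert series, and hence the same geometric genus. For the complete
intersection the three linear forms are dependent, and the embedding dimension
is four. This is case (ii) of Theorem \ref{thm:main}.
\end{example}

\begin{example}
The following variant of an example of Altmann \cite{Alt} shows why the face
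$F_r$ has to be chosen with care, and why the coordinates have to change along
the arms. Let
\[
  f_\tau=x^5+y(yz+\tau x^2)^2+y^6+z^6,\qquad\tau\in\C.
\]
Each $f_\tau$ is superisolated, and its tangent cone is a rational quintic
with two cusps, of types $A_4$ and $E_8$. So all members have the same
rational homology sphere link, and $p_g=10$.

The germ $f_0$ is Newton nondegenerate. Its diagram has two faces, with
normals $(18,20,15)$ and $(12,10,15)$, and both are central. The first one
meets the ray $\R_{>0}\one$, and there the initial form of $f_\tau$ is
independent of $\tau$. Along the curve of the second face, it is the
meromorphic function $z+\tau x^2/y$ which has order $15$. For $\tau\neq0$ the
coordinate $z$ has order $14$ there, a value which does not occur for $f_0$.
Thus Theorem \ref{thm:gr} fails for the second face.
\end{example}

\end{document}
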